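\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\var}{\mathrm{var}}
\newcommand{\qed}{\hfill{\small Q.E.D.}\par\medskip}
\newcommand{\proofof}[1]{\par\medskip\noindent\textsc{Proof of #1.} }

\begin{document}

\title{Explicit Criteria for Escape and Ergodicity\\ in Infinite Step Billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An infinite step billiard is the table under a staircase of heights $p_n\searrow0$. Degli Esposti, Del Magno and Lenci proved that almost every direction has a unique escape orbit if $p_{n+1}\le\lambda p_n$ with $\lambda<(\sqrt6-1)/5$, and that a Baire-generic table is ergodic in almost every direction.

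We improve both results. Uniqueness holds for every $\lambda<1$ under a non-resonance condition, which all geometric sequences satisfy. For slightly randomized heights we find the exact threshold: there is one escape orbit if $\sum(1-p_{n+1}/p_n)^2=\infty$, and a continuum otherwise. Then we show that \emph{every} finite-area table with $\sum n^{-3}\log(1/p_n)=\infty$ is ergodic in almost every direction. This follows from an extension of the ergodicity theorem of Kerckhoff, Masur and Smillie to a class of translation surfaces of infinite type.
\end{abstract}

\section{Introduction}

Send a ball down a corridor whose ceiling drops by one step at each unit of length. Almost every shot strikes a step and comes back. How many shots never do? And do the others spread evenly over the table?

Such corridors are the \emph{infinite step billiards} of Degli Esposti, Del Magno and Lenci \cite{ddl1,ddl2}. They unfold to translation surfaces of infinite genus, for which \cite{dhv} is a general reference. The relevant earlier results are these.

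\begin{itemize}
\item[(i)] \cite{kms} A compact translation surface is uniquely ergodic in almost every direction.

\item[(ii)] \cite{ddl1,ddl2} Almost every direction has exactly one escape orbit if $p_n=2^{-n}$, or if $p_{n+1}\le\lambda p_n$ with $\lambda<(\sqrt6-1)/5\simeq0.29$.

\item[(iii)] \cite{ddl2}, following \cite{tr}. A dense $G_\delta$-set of unit-area step billiards is ergodic in almost every direction. See \cite{mt} for a generic result on staircases of infinite area.

\item[(iv)] \cite{trev} On a translation surface of finite area, a direction is ergodic if the geometry degenerates slowly enough along its Teichm\"uller ray. Certain renormalizable directions on special surfaces are treated in \cite{h}.
\end{itemize}

To my knowledge, (ii) and (iii) have not been improved in the literature. (Rafi and Randecker have announced work on unique ergodicity for infinite surfaces \cite{rr}, which I have not seen.) Statement (iii) rests on a category argument, and offers no condition that one can check on a given sequence of heights.

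Here we give such a condition, and we locate the rate of decay at which uniqueness of the escape orbit typically fails. For heights close to $\exp(-n^b)$, escape is almost surely unique precisely when $b\ge1/2$, and ergodicity holds in almost every direction when $b\ge2$.

To study escape, we extend the rescaled transfer maps of \cite{ddl1} to monotone circle maps and ask whether their orbits coalesce. With independent rotations, these maps resemble the disturbance flows of Norris and Turner \cite{nt}.

To prove ergodicity, we make the slope complex and use that the resolvent of the flat Laplacian is superharmonic in this parameter. The Cauchy--Riemann operators in the computation are Forni's \cite{f1}. The idea of deducing ergodicity from a quantity that is integrable along Teichm\"uller rays comes from \cite{f2,trev}. Cauchy--Riemann identities and averages over long segments also drive the recent proof of ergodicity for irrational triangles \cite{oa}, where the singularities are finite in number.

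Two questions remain open. Our ergodicity criterion does not reach exponential decay such as $p_n=2^{-n}$, and we do not claim that it is sharp. Also, for general resonant sequences with $\lambda\ge1/3$ we bound the number of escape orbits but do not prove that it is one.

Section \ref{notations} contains the statements. Sections \ref{escape} and \ref{ergodicity}, which are independent of each other, contain the main proofs.

\section{Notations and Statements of the Results}\label{notations}

Let $p_n>0$ be non-increasing with limit $0$, and let $P:=\bigcup_{n\ge0}[n,n+1]\times[0,p_n]$. Four reflected copies of $P$ form a translation surface $S^P$. Each reflex corner $(k,p_k)$ gives a cone point $V_k$ of angle $6\pi$, and there are no other singularities. The billiard flow in the direction $\vartheta$ becomes the linear flow of slope $\alpha=\tan\vartheta>0$ on $S^P$.

As in \cite{ddl2}, the $n$-th \emph{aperture} is $G_n:=\{n\}\times[-p_n,p_n[$. An \emph{escape orbit} crosses all apertures without turning back. It is therefore a sequence
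\begin{equation}\label{orbit}
y_n\in[-p_n,p_n[,\qquad y_{n+1}\equiv y_n+\alpha \pmod{2p_n}.
\end{equation}
Let $E_\alpha$ be the set of initial values $y_0$ of escape orbits, and $E^{(n)}_\alpha$ the set of $y_0$ for which $y_0,\dots,y_n$ exist. The recursion can always be solved backwards. So $y_0\mapsto y_n$ is a bijection from $E^{(n)}_\alpha$ onto $[-p_n,p_n[$, and it is a translation on each of finitely many intervals.

Call $\alpha$ \emph{exceptional} if it is a finite rational combination of the $p_n$. There are countably many such slopes.

\begin{proposition}\label{exist}
If $\alpha$ is not exceptional, then $E_\alpha\ne\emptyset$. If moreover $\#E_\alpha=1$, the $\omega$-limit of every unbounded, non-escaping forward orbit contains a tail of the escape orbit.
\end{proposition}

\noindent\textsc{Proof.} Take solutions of (\ref{orbit}) of finite lengths tending to infinity. A subsequence converges termwise to an infinite solution of the congruences with $|y_n|\le p_n$. Equality holds for at most one $n$, because $\alpha$ is not exceptional. Solving backwards from a later index gives an escape orbit with the same tail. For the second assertion, use as finite solutions the longer and longer excursions of the given orbit.
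\qed

For almost every $\alpha$ all semi-orbits are unbounded \cite[Proposition 1]{ddl2}. So a unique escape orbit attracts all the others, in the above sense.

\subsection{Topological Dynamics}

\begin{theorem}\label{thm-random}
Let $I_0,I_1,\dots$ be non-overlapping compact intervals of $]0,\infty[$, in increasing order, with $\sum_n1/|I_n|<\infty$. Choose the numbers $1/p_n$ independently and uniformly in $I_n$. Then for every $\alpha>0$, almost surely:
\begin{itemize}
\item[(a)] if $\sum_n(1-p_{n+1}/p_n)^2=\infty$, there is exactly one escape orbit;
\item[(b)] if $\sum_n(1-p_{n+1}/p_n)^2<\infty$, then $E_\alpha$ contains a Cantor set.
\end{itemize}
\end{theorem}

By Fubini's Theorem, almost every such table obeys this dichotomy in almost every direction. Very little randomness is needed. If $I_n=[e^{n^b},e^{n^b}+n^2]$ for large $n$, we are in case (a) for $b\ge1/2$ and in case (b) for $0<b<1/2$. All these tables have finite area.

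The next two results are deterministic.

\begin{theorem}\label{thm-bound}
For every step billiard and almost every $\alpha$,
\[
\#E_\alpha\le1+2M,\qquad M:=\liminf_{n\to\infty}\sum_{j<n}\frac{p_n}{p_j}.
\]
\end{theorem}

If $p_{n+1}\le\lambda p_n$ with $\lambda<1$, this gives $\#E_\alpha\le(1+\lambda)/(1-\lambda)$. In particular escape is unique for $\lambda<1/3$, which contains \cite[Corollary 1]{ddl2}.

\begin{definition}
The heights are \emph{non-resonant} if there is a sequence $n_j\to\infty$ such that, for every $m$ and every $(a_0,\dots,a_{m-1})\in\Z^m$, the quantity $|\sum_ia_i/p_{n_j+i}|$ tends either to $0$ or to $\infty$.
\end{definition}

\begin{theorem}\label{thm-exp}
Suppose that $p_{n+1}\le\lambda p_n$ for some $\lambda<1$ and all large $n$, and that the heights are non-resonant. Then almost every direction has exactly one escape orbit. This applies to $p_n=\lambda^n$ for every $\lambda\in\,]0,1[$.
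\end{theorem}

\begin{remark}
Non-resonance holds if the ratios $p_{n+1}/p_n$ take finitely many values. Indeed, $p_n\sum_ia_i/p_{n+i}$ then takes finitely many values too, and a diagonal argument applies. It also holds if the ratios converge to a transcendental number. A resonant example is $p_n=1/(2^n+1)$.
\end{remark}

\subsection{Ergodic Properties}

\begin{theorem}\label{thm-step}
If $\sum_np_n<\infty$ and
\begin{equation}\label{cond}
\sum_{n\ge1}\frac{\log(1/p_n)}{n^3}=\infty,
\end{equation}
then the billiard flow on $S^P$ is ergodic in almost every direction.
\end{theorem}

Let us compare this with \cite[Theorem 3]{ddl2}.
\begin{enumerate}
\item The condition is explicit and involves no arithmetic. It holds if $p_n\le e^{-cn^2}$ for infinitely many $n$, or if $p_n\le e^{-cn^2/\log n}$ for all large $n$, where $c>0$.
\item It implies the generic statement. On unit-area tables with the $\ell^1$ metric, the series (\ref{cond}) is lower semicontinuous. It is infinite on the finite tables, which are dense and are covered by \cite{kms}. So it is infinite on a dense $G_\delta$-set.
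\item The steps play a minor role in the proof, as we now explain.
\end{enumerate}

Let $S$ be a connected surface with a translation atlas and finite area $A(S)$. Singular points are not part of $S$, and nothing is assumed about their type. Write $x+h$ for the endpoint of the straight segment from $x$ with displacement $h\in\R^2$, if this segment exists in $S$. Set
\begin{align*}
R_\alpha(T,\eps)&:=\{s(1,\alpha)+t(0,1): |s|\le T,\ |t|\le\eps\},\\
S_\alpha(T,\eps)&:=\{x\in S: x+h\text{ exists for all }h\in R_\alpha(T,\eps)\}.
\end{align*}

\begin{definition}
A non-increasing function $N:\,]0,1]\to[1,\infty[$ is a \emph{singularity count} for $S$ if, for every $\alpha$, we have $A(S\setminus S_\alpha(T_j,\eps_j))\to0$ whenever $T_j\to\infty$ and $T_j\eps_jN(\eps_j)\to0$.
\end{definition}

\begin{remark}
It suffices that the points within distance $\eps$ of the metric boundary of $S$ have area at most $\eps^2N(\eps)$. To see this, follow the orbit of $x$ both ways in steps $\eps(1,\alpha)$, as in \cite{oa}. If $x\notin S_\alpha(T,\eps)$, one of at most $2T/\eps+1$ points so reached is within $C_\alpha\eps$ of the boundary. Such $x$ have total area $O(T\eps N(\eps))$.
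\end{remark}

\begin{theorem}\label{thm-general}
If $S$ has a singularity count with
\begin{equation}\label{dini}
\int_0^1\frac{d\eps}{\eps N(\eps)^2}=\infty,
\end{equation}
then its linear flow is ergodic in almost every direction.
\end{theorem}

The case of constant $N$ is the ergodicity assertion of \cite{kms}, which our proof does not use.

\section{Escape orbits}\label{escape}

Put $\theta_n:=\alpha/2p_n$ and $\lambda_n:=p_{n+1}/p_n$. For $0<\lambda\le1$, let $c_\lambda:\R\to\R$ be the continuous non-decreasing map with
\[
c_\lambda(\xi)=\xi/\lambda\quad\text{for }|\xi|\le\lambda/2,\qquad c_\lambda(\xi+1)=c_\lambda(\xi)+1.
\]
Modulo $1$, it collapses to the point $1/2$ the closed arc of length $1-\lambda$ centered at $1/2$. We call this arc the \emph{wall}. Note that
\begin{equation}\label{disp}
|c_\lambda(\xi)-\xi|\le(1-\lambda)/2.
\end{equation}

A \emph{thread} is a real sequence $(\xi_n)_{n\ge k}$ with
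\[
\xi_{n+1}=c_{\lambda_n}(\xi_n+\theta_n).
\]
Its ordinate $y_n=2p_n\xi_n$, taken modulo $2p_n$, describes a ball moving to the right. When this ball meets a step, it slides to the corner and keeps going. A \emph{vertex thread} is one that starts at $\xi_k=1/2$, for some $k$. Two threads \emph{merge} if they are congruent modulo $1$ at some time, and hence at all later times.

We need two lemmas, whose proofs close the section.

\begin{lemma}\label{lem-threads}
If $\alpha$ is not exceptional and there are $q$ distinct escape orbits, then there are $q$ vertex threads no two of which merge.
\end{lemma}

\begin{lemma}\label{lem-speed}
For a fixed vertex thread, $y_n=2p_n\xi_n$ is a continuous, non-decreasing, piecewise linear function of $\alpha$. Let $\var_n(I)$ be its increment over an interval $I$. Then:
\begin{itemize}
\item[(a)] $dy_n/d\alpha=n-\ell$ almost everywhere, where $\ell=\ell(\alpha)$ is the last index $\le n$ with $\xi_\ell\equiv1/2\pmod 1$;
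\item[(b)] $\var_n(I)\le|I|\sum_{j<n}p_n/p_j+2np_n$;
\item[(c)] $(\var_{n+1}(I)-2p_{n+1})_+\le(\var_n(I)-2p_n)_++|I|$.
\end{itemize}
\end{lemma}

\proofof{Theorem \ref{thm-random}}
Almost surely $\alpha$ is not exceptional. The $\theta_n$ are independent and uniform on intervals of length $\alpha|I_n|/2$. Let $a_n:=\lfloor\theta_n\rfloor$. By the Borel--Cantelli Lemma, $[a_n,a_n+1]$ almost surely lies in the $n$-th interval for all large $n$. We condition on such a sequence $(a_n)$ and consider only large $n$. The $\theta_n$ are then independent and uniform modulo $1$.

The Cauchy--Schwarz inequality gives $1/p_n\ge\sum_{j<n}|I_j|\ge cn^2$. Put $\mu_n:=a_n/a_{n+1}$ and $\eps_n:=1-\mu_n$; these numbers are no longer random. As $\lambda_n=\theta_n/\theta_{n+1}$, we have
\begin{equation}\label{approx}
\lambda_n=\mu_n(1+O(n^{-2})),\qquad\|c_{\lambda_n}-c_{\mu_n}\|_\infty=O(n^{-2}).
\end{equation}
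So the series in the statement converges if and only if $\sum\eps_n^2$ does.

Take two threads with non-random starting times and values. Shift one by an integer so that $\xi_n\le\xi_n'\le\xi_n+1$. Since $\xi_n$ depends slightly on $\theta_n$, we replace it by
\[
x_n:=c_{\mu_{n-1}}(\xi_{n-1}+\theta_{n-1})=\xi_n+O(n^{-2}),
\]
which depends only on the $\theta_j$ with $j<n$. (At the starting time, $x_k:=\xi_k$.) Define $x_n'$ likewise, and set
\[
d_n:=x_n'-x_n\in[0,1],\qquad d^*_{n+1}:=c_{\mu_n}(x_n'+\theta_n)-c_{\mu_n}(x_n+\theta_n).
\]
Let $\E_n$ be the expectation given $(\theta_j)_{j<n}$. The map $c_\mu$ is monotone, and $\int_0^1[c_\mu(t+h)-c_\mu(t)]\,dt=h$. Hence
\begin{equation}\label{mart}
\E_nd^*_{n+1}=d_n,\qquad\E_n|d_{n+1}-d^*_{n+1}|=O(n^{-2}).
\end{equation}
Moreover $d^*_{n+1}=(d_n-o_n)/(1-\eps_n)$, where $o_n$ is the length of the overlap between the arc $[x_n+\theta_n,x_n'+\theta_n]$ and the wall of $c_{\mu_n}$.

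\medskip
\emph{Case (a).} Let $H(d):=-d\log d-(1-d)\log(1-d)$, and let $B_n$ be the event $\min(d_n,1-d_n)\ge2\eps_n/3$. We claim that
\begin{equation}\label{entropy}
\E_nH(d^*_{n+1})\le H(d_n)-\frac{\eps_n^2}{144}\,1_{B_n}.
\end{equation}
Outside $B_n$ this is concavity. On $B_n$ we may assume $d_n\le1/2$, passing to the complementary arc if necessary. With conditional probability at least $d_n-\eps_n/3\ge d_n/2$ we have $o_n\ge2\eps_n/3$, and then
\[
d_n-d^*_{n+1}=\frac{o_n-\eps_nd_n}{1-\eps_n}\ge\frac{\eps_n}6.
\]
Since $-H''\ge1/d_n$ on $]0,d_n]$, the value $H(d^*_{n+1})$ then lies at least $\eps_n^2/(72d_n)$ below the tangent line of $H$ at $d_n$. With (\ref{mart}), this proves (\ref{entropy}).

The function $H$ is H\"older of exponent $2/3$. So replacing $d^*_{n+1}$ by $d_{n+1}$ in (\ref{entropy}) costs $O(n^{-4/3})$. Taking expectations and summing, we find that $\sum\eps_n^21_{B_n}<\infty$ almost surely. As $\sum\eps_n^2=\infty$, it follows that $\sum\eps_n1_{B_n^c}=\infty$ almost surely.

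Fix a large constant $C$. On $B_n^c$, with conditional probability at least $\eps_n/3-2Cn^{-2}$, the shorter arc between $x_n+\theta_n$ and $x'_n+\theta_n$ lies in the wall of $c_{\mu_n}$, at distance at least $Cn^{-2}$ from its ends. By (\ref{approx}), both threads then fall in the wall of $c_{\lambda_n}$ and merge. By L\'evy's conditional Borel--Cantelli Lemma, this happens almost surely. Thus all pairs of vertex threads merge. Lemma \ref{lem-threads} and Proposition \ref{exist} give $\#E_\alpha=1$.

\medskip
\emph{Case (b).} By (\ref{disp}), $|d^*_{n+1}-d_n|\le\eps_n$. For two threads starting at time $k$, Doob's inequality and (\ref{mart}) give
\[
\E\sup_{n\ge k}|(\xi'_n-\xi_n)-(\xi'_k-\xi_k)|\le2\Big(\sum_{n\ge k}\eps_n^2\Big)^{1/2}+O(1/k),
\]
which tends to $0$ as $k\to\infty$. Now $\xi'_n-\xi_n$ is the fraction of $G_n$ reached directly from the arc $[\xi_k,\xi'_k]$ of $G_k$. So almost surely, for every $r$, there is a $k$ with the following property: if $G_k$ is cut into $r$ equal arcs, each arc feeds at most a fraction $2/r$ of $G_n$, for all $n\ge k$.

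Let $\nu_n$ be the normalized Lebesgue measure on $E_\alpha^{(n)}$, and let $\nu$ be a weak limit point. The map $y_0\mapsto y_k$ is a piecewise translation. Hence every point has an open neighborhood $U$ such that $U\cap E^{(k)}_\alpha$ is sent, apart from the point itself, into at most two of the $r$ arcs. Then $\nu_n(U)\le4/r$ for $n\ge k$, so $\nu(U)\le4/r$. Thus $\nu$ has no atoms.

The measure $\nu$ lives on the closure of each $E^{(n)}_\alpha$, and taking the closure adds finitely many points. Therefore $\nu(E_\alpha)=1$. So the Borel set $E_\alpha$ is uncountable, and it contains a Cantor set.
\qed

\proofof{Theorem \ref{thm-bound}}
Assume $M<\infty$. Fix $q$ vertex threads, and suppose that the set $Z$ of slopes at which no two of them merge has positive measure. On $Z$, their indices $\ell$ in Lemma \ref{lem-speed}(a) are distinct. So their derivatives add up to at least $0+1+\dots+(q-1)$. Integrating over an interval $I$,
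\[
\frac{q(q-1)}2\,|Z\cap I|\le q\Big(|I|\sum_{j<n}\frac{p_n}{p_j}+2np_n\Big).
\]
Since $1/p_j\to\infty$, we have $np_n=o(\sum_{j<n}p_n/p_j)$. Hence $(q-1)|Z\cap I|\le2M|I|$. Shrinking $I$ to a density point of $Z$ gives $q\le1+2M$. There are countably many choices of threads, so Lemma \ref{lem-threads} concludes the proof.
\qed

\proofof{Theorem \ref{thm-exp}}
By Lemma \ref{lem-threads} and Proposition \ref{exist}, it is enough to show that two given vertex threads merge for almost every $\alpha$. Suppose that they fail to merge on a bounded set $Z$ with $|Z|>0$.

Let $\delta:=(1-\lambda)/8$. We first choose $m$ large, and then $n=n_j$ large. Put $h:=n-m^2$. Tile the line by intervals $J$ of length $2\delta p_{n+m-1}$, and call a tile
\begin{itemize}
\item \emph{rich}, if $|Z\cap J|>|J|/2$;
\item \emph{slow}, if $\var_h(J)\le2p_h$ for both threads;
\item \emph{aligned}, if at some point of $J$ each of $\theta_n,\dots,\theta_{n+m-1}$ is at distance less than $\delta$ from $\Z$.
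\end{itemize}
We show that some tile has all three properties, and then that this is impossible.

By Lebesgue's Density Theorem, the measure of the part of $Z$ outside the rich tiles tends to $0$ as $n\to\infty$.

By Lemma \ref{lem-speed}(b), $\var_h$ is at most $C$ on a fixed interval containing a neighborhood of $Z$, with $C$ independent of $h$. So at most $C/p_h$ tiles meeting $Z$ are not slow. Their total length is at most $C\lambda^{m^2}$.

Let $\Gamma\subset\Z^m$ be the group of vectors with $\sum a_i/p_{n_j+i}\to0$, and let $K\subset\R^m/\Z^m$ be its annihilator. Take $\alpha$ uniform in $Z$. By non-resonance and the Riemann--Lebesgue Lemma, the Fourier coefficients of the law of $(\theta_n,\dots,\theta_{n+m-1})$ tend to $1$ on $\Gamma$ and to $0$ elsewhere. So this law converges to the Haar measure of $K$. Cover the torus by at most $(2/\delta)^m$ half-open cubes of side $\delta$. One of them has Haar measure at least $(\delta/2)^m$, and subtracting one of its points in $K$ moves it into $]-\delta,\delta[^m$. Hence the aligned tiles cover a part of $Z$ of measure at least $(\delta/2)^m|Z|-o(1)$.

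Now fix $m$ such that
\[
C\lambda^{m^2}<(\delta/2)^m|Z|,\qquad m^2\delta\lambda^{m-1}\le1,\qquad m>12/\delta.
\]
By the first condition, for large $n=n_j$ there is a rich, slow and aligned tile $J$.

On $J$ we can write $\theta_i=b_i+\tilde\theta_i$ for $n\le i<n+m$, with constant integers $b_i$ and $|\tilde\theta_i|<2\delta=(1-\lambda)/4$. For these $i$, if $\xi_i\equiv1/2$ then $\xi_i+\theta_i$ lies in the wall, so $\xi_{i+1}\equiv1/2$. Two threads that each hit one of these $m$ walls have therefore merged by time $n+m$. Thus, at every point of $Z\cap J$, one of our threads misses all $m$ walls.

Let $\bar y_i\in[-p_i,p_i[$ be the ordinate of a thread, reduced modulo $2p_i$. We have $|\bar y_i+2p_i\tilde\theta_i|<2p_i-p_{i+1}$. So if the thread misses the $i$-th wall, then $\bar y_{i+1}=\bar y_i+2p_i\tilde\theta_i$ exactly. If it misses all $m$ walls, then
\begin{equation}\label{miss}
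\Big|\bar y_n(\alpha)+m\alpha-\sum_i2p_ib_i\Big|<p_{n+m}.
\end{equation}
Since $J$ is slow, Lemma \ref{lem-speed}(c) gives $\var_n(J)\le2p_n+m^2|J|\le4p_n$. So $J$ splits into at most three intervals on which $\bar y_n$ is non-decreasing. On each of them, (\ref{miss}) holds on a set of measure at most $2p_{n+m}/m$. Counting both threads,
\[
|Z\cap J|\le\frac{12p_{n+m}}m\le\frac{6|J|}{\delta m}<\frac{|J|}2.
\]
This contradicts the richness of $J$.
\qed

\proofof{Lemma \ref{lem-threads}}
As $\alpha$ is not exceptional, the $q$ escape orbits satisfy $|y_n|<p_n$ for all large $n$. They cut the circle $\R/2p_n\Z$ into $q$ open arcs. From time $n$ to time $n+1$, the circle is rotated and the wall is collapsed. The wall lies inside one of the rotated arcs. So each open arc is mapped into the corresponding open arc, and those that do not contain the wall keep their length.

All lengths tend to $0$, so every arc contains the wall at some step. The vertex thread born at that step stays in that arc forever. Choose one such thread for each arc.
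\qed

\proofof{Lemma \ref{lem-speed}}
We have $y_{n+1}=C_n(y_n+\alpha)$, where $C_n(y):=2p_{n+1}c_{\lambda_n}(y/2p_n)$. The map $C_n$ has slope $0$ on the wall and slope $1$ elsewhere. By induction, $y_n+\alpha$ is strictly increasing and piecewise linear in $\alpha$, so it meets the ends of the wall only for a discrete set of slopes. The chain rule gives (a).

By (\ref{disp}), $|\xi_n-1/2-\sum_{k\le j<n}\theta_j|\le n/2$, which gives (b). Finally, $C_n$ is monotone and $1$-Lipschitz, with $C_n(y+2p_n)=C_n(y)+2p_{n+1}$. This gives (c).
\qed

\section{Explicit ergodicity}\label{ergodicity}

Let $S$ be as in Theorem \ref{thm-general}. Norms and inner products are those of $L^2(S)$. Let $\mathcal H$ be the closure of the complex-valued $C_c^\infty(S)$ in the Sobolev space $H^1$. For a complex slope $z=\alpha+i\tau$, with $\tau>0$, define
\begin{gather*}
\partial^+:=\tau^{-1/2}(\partial_x+z\partial_y),\qquad
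\partial^-:=\tau^{-1/2}(\partial_x+\bar z\partial_y),\\
\Delta_z:=\partial^+\partial^-=\tau^{-1}(\partial_x^2+2\alpha\,\partial_x\partial_y+|z|^2\partial_y^2).
\end{gather*}
The formal adjoint of $\partial^\pm$ is $-\partial^\mp$. Hence $-\ip{\Delta_zf}f=\|\partial^+f\|^2=\|\partial^-f\|^2$ for $f\in\mathcal H$. For $\kappa>0$, the Lax--Milgram Theorem shows that $\kappa-\Delta_z$ is an isomorphism from $\mathcal H$ to its dual. It depends smoothly on $z$.

Fix $\kappa>0$ and a real $\rho\in L^2(S)$. With $D:=2i\tau\,\partial/\partial z$, put
\[
u=u_z:=\kappa(\kappa-\Delta_z)^{-1}\rho,\qquad v:=Du,\qquad w:=\partial^+v-\partial^-u.
\]
Thus $u,v\in\mathcal H$, $w\in L^2$, and $u$ is real. Finally, let
\[
W(z):=\ip u\rho,\qquad F(z):=\|v\|^2+\kappa^{-1}\|w\|^2.
\]
The spectral theorem gives $\|u\|^2\le W\le\|\rho\|^2$.

\begin{lemma}\label{lem-super}
Let $\Lambda:=\tau^2(\partial_\alpha^2+\partial_\tau^2)$. Then $\Lambda W=-2F$, so $W$ is superharmonic. Moreover, as distributions on $S$,
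\begin{equation}\label{local}
\kappa(u-\rho)=(\partial^+)^2v-\partial^+w.
\end{equation}
\end{lemma}

\proofof{Lemma \ref{lem-super}}
Both sides of (\ref{local}) equal $\partial^+\partial^-u$. For the first assertion, differentiate the coefficients of $\Delta_z$:
\[
D\Delta_z=-(\partial^-)^2,\qquad\bar D\Delta_z=-(\partial^+)^2,\qquad\Lambda\Delta_z=2\Delta_z.
\]
Applying $D$ to $(\kappa-\Delta_z)u=\kappa\rho$ gives $(\kappa-\Delta_z)v=-(\partial^-)^2u$. Pairing with $v$,
\[
\kappa\|v\|^2+\|\partial^+v\|^2=\ip{\partial^-u}{\partial^+v}=:\beta.
\]
So $\beta$ is real, and expanding $\|w\|^2$ yields $\kappa F=\|\partial^-u\|^2-\beta$.

Next apply $\Lambda$ to the same equation, using the rule
\[
\Lambda(fg)=(\Lambda f)g+f\Lambda g+Df\,\bar Dg+\bar Df\,Dg.
\]
We get $(\kappa-\Delta_z)\Lambda u=2\Delta_zu-(\partial^-)^2\bar v-(\partial^+)^2v$. Pairing with $u$,
\[
\kappa\Lambda W=-2\|\partial^-u\|^2+2\beta=-2\kappa F.
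\]
\qed

The lemma gives $F$ two roles. It is the Laplacian of a bounded function, up to a factor, so it is often small near the real axis. When it is small, (\ref{local}) forces $u$ and $\rho$ to have nearly the same averages over long thin parallelograms.

\proofof{Theorem \ref{thm-general}}
By (\ref{dini}), $\liminf_{\eps\to0}\eps N(\eps)=0$. The definition of $N$ then shows that, for each $\alpha$, almost every orbit is defined for all times. Let $\Pi_\alpha$ be the orthogonal projection of $L^2(S)$ onto the invariant functions.

\medskip
\emph{Choice of scales.} Let $dm:=d\alpha/\pi(1+\alpha^2)$ and $\bar F(\tau):=\int F(\alpha+i\tau)\,dm$. The Green function of the upper half-plane with pole $i$ is $\log|(z+i)/(z-i)|$. For $\tau\le1$ it is at least $c\tau/(1+\alpha^2)$. Since $W$ is non-negative and superharmonic, the Green potential of its Riesz measure is at most $W(i)$ at the point $i$. By Lemma \ref{lem-super},
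\[
\int_0^1\big(\bar F(\tau)+\tau^2\big)\frac{d\tau}\tau<\infty.
\]
Comparing with (\ref{dini}), we find $\tau_j\to0$ such that $N(\tau_j)^2(\bar F(\tau_j)+\tau_j^2)\le2^{-j}$. Hence for almost every $\alpha$, with $z_j:=\alpha+i\tau_j$,
\[
\eta_j:=N(\tau_j)\big(F(z_j)+\tau_j^2\big)^{1/2}\longrightarrow0.
\]
Fix such an $\alpha$, and define $r_j>0$ by $r_j^2:=\sqrt{\eta_j}/N(\tau_j)$. Then
\begin{equation}\label{scales}
r_j^2N(\tau_j)\to0,\qquad r_j^{-2}\big(F(z_j)+\tau_j^2\big)^{1/2}\to0.
\end{equation}
Put $T_j:=r_j/\sqrt{\tau_j}$ and $\eps_j:=r_j\sqrt{\tau_j}$. By (\ref{scales}), $T_j\to\infty$. So eventually $\eps_j\ge\tau_j$, and $T_j\eps_jN(\eps_j)\le r_j^2N(\tau_j)\to0$. The open sets $S_j:=S_\alpha(T_j,\eps_j)$ therefore satisfy $A(S\setminus S_j)\to0$.

\medskip
\emph{Averaging.} Take $\chi\ge0$ in $C_c^\infty(]-1,1[^2)$ with integral $1$. Let $h=h(s,t):=sT_j(1,\alpha)+t\eps_j(0,1)$, and
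\[
M_jg(x):=\iint\chi(s,t)\,g(x+h)\,ds\,dt,\qquad x\in S_j.
\]
For fixed $x$, the map $(s,t)\mapsto x+h$ is an affine immersion. It turns $\partial^+$, taken at $z_j$, into $r_j^{-1}(\partial_s+i\partial_t)$. For fixed $(s,t)$, the map $x\mapsto x+h$ is injective and preserves area. Integrate (\ref{local}) by parts against $\chi$, and use Minkowski's inequality and (\ref{scales}). With $g_j:=u_{z_j}-\rho$, we obtain
\begin{equation}\label{small}
\kappa\|M_jg_j\|_{L^2(S_j)}\le C_\chi\big(r_j^{-2}\|v\|+r_j^{-1}\|w\|\big)\longrightarrow0.
\end{equation}

Let $f:=\Pi_\alpha\rho$. The displacement $h$ is a motion along the flow, which leaves $f$ unchanged, followed by a vertical motion of length at most $\eps_j\to0$. Approximating $f$ in $L^2$ by continuous functions of compact support to handle the latter, we get $\|f(\cdot+h)-f\|_{L^2(S_j)}\to0$, uniformly in $(s,t)$. Also $\|g_j\|\le2\|\rho\|$, and the complement of $S_j+h$ has area $A(S\setminus S_j)\to0$. Consequently
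\[
\int_{S_j}(M_jg_j)f\,dA=\iint\chi\Big(\int_{S_j+h}g_jf\,dA\Big)ds\,dt+o(1)=\ip{g_j}f+o(1).
\]
By (\ref{small}), $\ip{u_{z_j}}f\to\ip\rho f=\|f\|^2$. Since $\|u\|^2\le W$, we conclude that
\begin{equation}\label{proj}
\|\Pi_\alpha\rho\|^2\le W_\kappa^*(\alpha):=\liminf_{j\to\infty}W(\alpha+i\tau_j)\quad\text{for a.e. }\alpha.
\end{equation}

\medskip
\emph{Conclusion.} Superharmonicity on the half-plane $\{\tau>\tau_j\}$ gives $\int W(\alpha+i\tau_j)\,dm\le W(i+i\tau_j)$. By Fatou's Lemma,
\[
\int W^*_\kappa\,dm\le W(i)=\ip{\kappa(\kappa-\Delta_i)^{-1}\rho}\rho.
\]
As $\kappa\to0$, the right-hand side tends to the squared norm of the projection of $\rho$ onto the kernel of $\Delta_i$ in $\mathcal H$. This kernel contains only constants, because $S$ is connected. So if $\rho$ has mean zero, then $\inf_{l\ge1}W^*_{1/l}=0$ almost everywhere, and (\ref{proj}) gives $\Pi_\alpha\rho=0$ for almost every $\alpha$.

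Let $\rho$ run over a countable dense set of real functions of mean zero. For almost every $\alpha$, $\Pi_\alpha$ vanishes on all of them, so every invariant function is constant.
\qed

\proofof{Theorem \ref{thm-step}}
Let $S$ be $S^P$ without its cone points. We claim that $N(\eps):=\min\{n\ge1:p_n\le\eps\}$ is a singularity count.

Put $n:=N(\eps)$, and let $X$ denote the abscissa in the table. The region $\{X\ge n\}$ of $S$ is bounded by two apertures of length $2p_n\le2\eps$. So the points $x$ whose orbit segment $x+s(1,\alpha)$, $|s|\le T$, meets this region have total area at most $4\sum_{k\ge n}p_k+8T\eps$.

Take any other $x\notin S_\alpha(T,\eps)$. Dilate the parallelogram $\sigma R_\alpha(T,\eps)$ about $x$, from $\sigma=0$, until it first meets a cone point. This happens for some $\sigma\le1$. Vertical motion preserves $X$, so the cone point is a $V_k$ with $k\le n$. Thus $x$ is joined to one of at most $n$ cone points, of angle $6\pi$, by a segment with displacement in $R_\alpha(T,\eps)$. Such points have total area at most $3n\cdot4T\eps$. Altogether,
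\[
A(S\setminus S_\alpha(T,\eps))\le4\sum_{k\ge N(\eps)}p_k+20\,T\eps N(\eps).
\]
Since $N(\eps)\to\infty$ as $\eps\to0$, the claim follows.

We have $N(\eps)=n$ for $p_n\le\eps<p_{n-1}$. So, up to a finite term, the integral (\ref{dini}) equals $\sum_{n\ge1}n^{-2}\log(p_{n-1}/p_n)$. As $n^{-2}$ is comparable to $\sum_{k\ge n}k^{-3}$, this series diverges together with $\sum_kk^{-3}\log(p_0/p_k)$. Hence (\ref{cond}) implies (\ref{dini}), and Theorem \ref{thm-general} applies.
\qed

\end{document}
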